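\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{assumption}{Assumption}

\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\newcommand\Min{\mathsf{Min}}
\newcommand\Max{\mathsf{Max}}
\newcommand\Val{\mathsf{Val}}
\newcommand\dVal{\mathsf{dVal}}
\newcommand\mVal{\mathsf{mVal}}
\newcommand\Valp{\mathsf{Val}_{\mathsf p}}
\newcommand\mValp{\mathsf{mVal}_{\mathsf p}}
\newcommand\TP{\mathbf{TP}}
\newcommand\G{\mathcal G}
\newcommand\F{\mathcal F}
\newcommand\E{\mathbb E}
\newcommand\eps{\varepsilon}

\title{When Randomisation Replaces Memory\\
in Stochastic and Timed Shortest-Path Games}
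\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a shortest-path game, player $\Min$ must reach a target while keeping the
total weight low. Monmege, Parreaux and Reynier proved that memoryless
randomised strategies achieve the same value as deterministic strategies with
memory, first on finite turn-based graphs and then in divergent weighted timed
games. We determine how far this tradeoff extends. Memory is unnecessary in
every finite concurrent stochastic game with real weights. In every weighted
timed game with bounded clocks, proper memoryless strategies are as good as all
proper strategies, and their value is the limit of the deterministic value when
a vanishing toll is charged on each step. This limit is the deterministic value
itself if there is one clock, or if negative weights of region cycles are
bounded away from zero; the latter class contains all almost-divergent games.
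With two clocks, the tradeoff can fail. Finally, on finite graphs with $n$
vertices and integer weights bounded by $W$, we show that probabilities of order
$\eps/(n^2W)$ are sufficient, and sometimes necessary, to play $\eps$-optimally.
The original bound was exponentially smaller.
\end{abstract}

\section{Introduction}

Controller synthesis is commonly phrased as a zero-sum game between a controller
and its environment. Shortest-path games model a controller, $\Min$, who has a
task to complete at the least possible cost: he pays the sum of the weights seen
before the target, and $+\infty$ if his opponent $\Max$ keeps him away from it.
When weights can be negative, these two concerns conflict. Negative cycles are
profitable, but $\Min$ must leave them eventually. A deterministic strategy needs
memory to know when \cite{BGHM17}.

Randomisation offers another way of leaving. Consider the running example
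of~\cite{MPR20}. From his only vertex, $\Min$ moves for free either to the target
or to the vertex of $\Max$. She then sends him back with weight $-1$, or ends the
play with weight $-10$. By counting ten rounds before leaving, $\Min$ secures the
value $-10$. If he instead leaves with probability $q\in(0,1/10]$ at each visit,
he secures $-10(1-q)$ in expectation, and counts nothing.

Monmege, Parreaux and Reynier \cite{MPR20} proved that the deterministic and
memoryless values agree in every finite turn-based graph with integer weights.
In~\cite{MPR25}, they showed that combining memory and randomisation gives the
same value again. They also extended these equalities to weighted timed games
that are \emph{divergent}, meaning that no play following a cycle of regions has
a weight in $(-1,1)$. These are the closest results to ours. Stochastic
shortest-path games were studied by Patek and Bertsekas~\cite{PB99} and by
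Yu~\cite{Yu14}. In those works, non-terminating behaviours are assumed to
accumulate an infinite weight, which is taken as their payoff, so that
termination is not a separate constraint.

We improve the tradeoff of \cite{MPR20,MPR25} in three ways. We prove it for all
finite concurrent stochastic games, with no hypothesis on cycles. We remove
divergence from the timed setting, where we characterise when the tradeoff holds
and show that it can fail. For the original model, we find the optimal order of
magnitude of the probabilities. In the example above, with precision $0.1$, the
analysis of \cite{MPR20} asks for $q\approx 6\cdot10^{-18}$, and ours for
$q=1/2700$.

Several of our tools are borrowed. Mixing a greedy strategy with a terminating
one is the idea of \cite{MPR20}. We choose the greedy strategy in a discounted
game in the sense of Shapley~\cite{Sha53}, which removes the need to analyse
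cycles. A vanishing cost per step is used by Bertsekas~\cite{Ber18} to describe
the value of proper policies, for one player and non-negative costs. In timed
games, our question turns out to be tied to the convergence of value iteration.
This has been studied for almost-divergent games \cite{BMR18}, one-clock games
\cite{MPR25b} and time-bounded games \cite{VO26}. We prove the convergence
statements that we need, including for the value $-\infty$.

Section~\ref{sec:prelim} presents the games and states the results.
Section~\ref{sec:upper} builds the memoryless strategies, and
Section~\ref{sec:lower} gives the matching lower bounds.
Section~\ref{sec:timed} deals with timed games, and Section~\ref{sec:patience}
with the size of the probabilities.

\section{Shortest-path games: finite or timed arenas}\label{sec:prelim}

A game $\G$ has a set $V$ of vertices and a target $T\subseteq V$. At a vertex
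$v\notin T$, players $\Min$ and $\Max$ simultaneously choose actions $a\in A(v)$
and $b\in B(v)$. This produces a real weight $\omega(v,a,b)$, and the next vertex
is drawn from a distribution $P(v,a,b)$. We fix $W\geq1$ with $|\omega|\leq W$.
The game is \emph{turn-based} if at each vertex only one player, its owner, has a
choice. A play $\pi$ stops when it reaches $T$. We write $|\pi|$ for its number of
steps, $v_k$ for the vertex after $k$ steps, and $S_k$ for the weight of these
steps; both keep their last value for $k\geq|\pi|$. The payoff $\TP(\pi)$ is
$S_{|\pi|}$ if $\pi$ reaches $T$, and $+\infty$ otherwise.

\subsection{Two families of games}

In a \emph{finite game}, $V$ and the action sets are finite and non-empty. The
model of \cite{MPR20} is the special case of finite turn-based games with integer
weights where the actions are the edges of a graph. We call such a game an
\emph{SPG}.

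A \emph{weighted timed game} (WTG) has finitely many clocks, locations and
transitions. Each location is a target or belongs to one player. A transition
links two locations, resets some clocks, and has a guard, which is a conjunction
of comparisons between a clock and an integer. Locations and transitions carry
real weights. As in \cite{BMR18,MPR25}, \emph{clocks are bounded}: they range over
$[0,c_{\max}]$ for an integer $c_{\max}$. Vertices are the configurations
$(\ell,\nu)$, made of a location and a valuation of the clocks. A \emph{move} $m$
from $(\ell,\nu)$ consists of a delay $t\geq0$ and a transition from $\ell$ whose
guard holds at $\nu+t$. Its weight $\omega(m)$ is $t$ times the weight of $\ell$,
plus the weight of the transition. It leads to the configuration $m^+$ obtained
from $\nu+t$ by applying the resets and changing location.

Two configurations with the same location are in the same \emph{region}
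\cite{AD94} if they give the same sign to each number $\nu(x)-c$ and
$\nu(x)-\nu(y)-c$, for clocks $x,y$ and $c\in\mathbb Z$. Regions are convex, and
their number $R$ is finite. A move follows an \emph{edge} of the region graph,
which records its source region, the region reached after the delay, and the
transition. The edge determines the region of $m^+$, and it can be followed from
every configuration of its source region.

\subsection{Strategies and values}

A strategy maps finite plays to distributions over the available actions, in a
Borel way in WTGs. It is \emph{deterministic} if it only uses Dirac distributions,
and \emph{memoryless} if it only depends on the current vertex. Strategies
$\sigma$ of $\Min$ and $\tau$ of $\Max$ define an expectation
$\E_v^{\sigma,\tau}$ on the plays from $v$. If $\E_v^{\sigma,\tau}(|\pi|)$ is
finite, then $\TP$ is integrable. Otherwise we set
$\E_v^{\sigma,\tau}(\TP)=+\infty$. We use the upper values
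\[
\Val^\sigma(v)=\sup_\tau\E_v^{\sigma,\tau}(\TP),\qquad
\Val(v)=\inf_\sigma\Val^\sigma(v),\qquad
\mVal(v)=\inf_{\rho\text{ memoryless}}\Val^\rho(v).
\]
In turn-based games, $\dVal$ is defined like $\Val$, with both players restricted
to deterministic strategies. In an SPG, $\dVal$ and $\mVal$ are the two values
compared in \cite{MPR20}: a memoryless strategy of $\Min$ induces a finite Markov
decision process, in which $\Max$ needs no memory.

\begin{example}
The convention on expected lengths is needed in stochastic games. Suppose that
$\Min$ may either stop for free, or toss a fair coin for a weight $\pm1$ and start
again; see the gambling components of \cite{BBDGS18}. Every terminating
memoryless strategy yields $0$. Waiting until the weight is $-N$ terminates almost
surely, but in infinite expected time.
\end{example}

Let $Z$ be the set of vertices from which $\Min$ can ensure reaching $T$ almost
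surely. In a WTG, $Z$ is the attractor of $T$ in the region graph, and outside it
$\Max$ can avoid $T$ surely. All values are $+\infty$ outside $Z$. A strategy of
value less than $+\infty$ almost surely avoids every action that could lead out
of $Z$. Hence the following assumption changes no value in $Z$.

\begin{assumption}
The vertices outside $Z$ are removed, together with the actions of $\Min$ that
can lead to them.
\end{assumption}

Following \cite{MPR25}, a strategy of $\Min$ is \emph{proper} if there are
$j\in\mathbb N$ and $\alpha>0$ such that, after any finite play and against any
strategy, the target is reached within $j$ more steps with probability at least
$\alpha$. We write $\Valp$ and $\mValp$ for the values $\Val$ and $\mVal$ with
$\Min$ restricted to proper strategies. A turn-based game thus has five values:
$\dVal$, $\Val$, $\mVal$, $\Valp$ and $\mValp$.

\subsection{Contribution}

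\begin{theorem}\label{thm:finite}
In every finite game, $\mVal=\Val$, and this is also $\dVal$ if the game is
turn-based. Moreover, under the Assumption, for all $\eps>0$ and $N\geq0$, $\Min$
has a proper memoryless strategy $\rho$ with
$\Val^\rho\leq\max(\Val,-N)+\eps$ at all vertices, and $\Max$ has a memoryless
strategy $\tau$ with $\E_v^{\sigma,\tau}(\TP)\geq\Val(v)$ for all $\sigma$
and~$v$.
\end{theorem}

For a WTG $\G$ and a real $\delta$, let $\G[\delta]$ be obtained by adding the
\emph{toll} $\delta$ to the weight of each transition, and let $\dVal[\delta]$ be
its deterministic value. We say that $\G$ has a \emph{gap} if there is $\kappa>0$
such that no finite play starting and ending in the same region has a weight in
$(-\kappa,0)$. A related condition is used for one clock in \cite{BGHLM22}. SPGs,
divergent WTGs and WTGs with non-negative weights have a gap. So do the
almost-divergent WTGs of \cite{BMR18}, where these weights lie in
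$(-\infty,-1]\cup\{0\}\cup[1,+\infty)$.

\begin{theorem}\label{thm:timed}
\begin{enumerate}
\item[(i)] In every WTG,
$\mValp=\Valp=\lim_{\delta\to0^+}\dVal[\delta]$ at every configuration.
\item[(ii)] In every WTG that has one clock or has a gap, the five values are
equal.
\item[(iii)] There is a WTG with two clocks and weights in $\{-1,0\}$, and a
configuration $v$, such that $\dVal(v)=-1$ and $\mVal(v)=0$.
\end{enumerate}
\end{theorem}

The \emph{patience} of a memoryless strategy in an SPG is the inverse of the least
positive probability that it uses. The bound proved in \cite{MPR20} can be as
large as $2^{\Omega(|V|^2W)}/\eps$.

\begin{theorem}\label{thm:patience}
\begin{enumerate}
\item[(i)] In every SPG with $n$ vertices, for all $\eps\in(0,1]$ and $N\geq0$,
$\Min$ has a memoryless strategy $\rho$ of patience at most $3n^2W/\eps+nN$ such
that $\Val^\rho\leq\dVal+\eps$ where $\dVal$ is finite, and $\Val^\rho\leq-N$
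where $\dVal=-\infty$.
\item[(ii)] For all integers $n\geq6$ and $W\geq1$, there are two SPGs with $n$
vertices and weights in $[-W,W]$, each with an initial vertex, such that the
following holds. In the first, the value is $0$, and guaranteeing
$\eps\in(0,nW/6]$ without memory requires patience at least
$n^2W/(24\min(\eps,1))$. In the second, the value is $-\infty$, and guaranteeing
$-N$ without memory requires patience at least $n^2W/12+nN/4$.
\end{enumerate}
\end{theorem}

\section{Simulating finite horizons with memoryless strategies}\label{sec:upper}

In this section and the next, $\G$ is a finite game or a WTG. There are a
memoryless strategy $\rho_0$ of $\Min$ and a bounded function $D\geq0$, null on
$T$, such that
\begin{equation}\label{eq:D}
\E\big(D(v_1)\mid v_0=v,\ \text{the players use }\rho_0(v)\text{ and }b\big)
\leq D(v)-1\qquad\text{for all }v\notin T,\ b\in B(v).
\end{equation}
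Indeed, in a finite game, one memoryless strategy reaches $T$ almost surely from
all vertices where this is possible \cite{AHK07}. Take for $D$ the maximal expected
length in the finite Markov decision process that it induces. If the game is
turn-based, we make $\rho_0$ deterministic by keeping one action that satisfies
\eqref{eq:D} at each vertex of $\Min$. In a WTG, $D$ is the rank of the region in
the attractor computation, and $\rho_0$ follows an edge that lowers the rank, using
the midpoint of the possible delays.

Call a function $g\colon V\to\mathbb R$ \emph{admissible} if it is bounded, null
on $T$, and, in a WTG, semialgebraic on each location. Let
\[
Q_g(v,a,b)=\omega(v,a,b)+\sum_{v'}P(v,a,b)(v')\,g(v'),
\]
extended to distributions over actions by taking expectations. For a move of a WTG
this reads $Q_g(m)=\omega(m)+g(m^+)$. For $v\notin T$, let $\F g(v)$ be the value of
the one-step game with payoff $Q_g(v,\cdot,\cdot)$, and let $\F g=0$ on $T$.

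The function $\F g$ is admissible. For each $\eta>0$, both players have memoryless
strategies that are $\eta$-optimal in all these one-step games, and these can be
taken deterministic in the turn-based case. For finite games, this is the minimax
theorem. For WTGs, $\F g(v)$ is an infimum or a supremum over moves, and the claims
follow from the Tarski--Seidenberg theorem and from the fact that a semialgebraic
family of non-empty sets has a semialgebraic, hence Borel, choice function
\cite[Chapters 2 and 6]{vdD98}. Note also that $g\leq g'+c$ implies
$\F g\leq\F g'+c$, for every constant $c\geq0$.

\begin{lemma}\label{lem:verif}
Let $q>0$, and let $\rho$ be a memoryless strategy with $\rho(v)\geq q\rho_0(v)$
for all $v\notin T$. Then $\rho$ is proper. If $g$ is admissible and
$Q_g(v,\rho(v),b)\leq g(v)$ for all $v\notin T$ and $b$, then $\Val^\rho\leq g$.
\end{lemma}
\begin{proof}
Under $\rho_0$, the process $\min(k,|\pi|)+D(v_k)$ is a supermartingale, so the
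expected length is at most $\max D$. Fix an integer $j\geq2\max D$. Against any
strategy, $\rho_0$ reaches $T$ within $j$ steps with probability at least $1/2$, and
$\rho$ thus does so with probability at least $q^j/2$. As $\rho$ is memoryless, the
same holds after any finite play.

Under $\rho$, the process $S_k+g(v_k)$ is a supermartingale. It converges almost
surely to $\TP$, and is dominated by the integrable variable $W|\pi|+\sup|g|$.
Hence $\E_v^{\rho,\tau}(\TP)\leq g(v)$.
\end{proof}

Let $U=(W+1)D$ and $H=\max U$. By \eqref{eq:D},
\begin{equation}\label{eq:U}
Q_U(v,\rho_0(v),b)\leq U(v)-1\qquad\text{for all }v\notin T,\ b\in B(v).
\end{equation}
In particular $\F U\leq U$. The sequence $f_n=\F^nU$ is therefore non-increasing,
and $-nW\leq f_n\leq H$. We denote its pointwise limit, possibly $-\infty$, by
$f_\infty$.

Given $n\geq1$ and $\eta>0$, the \emph{horizon-$n$ strategy} of a player makes, at
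each step $k<n$, an $(\eta/n)$-optimal choice for $Q_{f_{n-k-1}}$. Summing the
one-step inequalities shows that the horizon-$n$ strategy $\tau$ of $\Max$ ensures
\begin{equation}\label{eq:maxhorizon}
\E_v^{\sigma,\tau}\big(S_k+f_{n-k}(v_k)\big)\geq f_n(v)-\eta
\qquad\text{for all }\sigma\text{ and }k\leq n.
\end{equation}
Symmetrically, let $\sigma$ be the horizon-$n$ strategy of $\Min$, switching to
$\rho_0$ after $n$ steps. Lemma~\ref{lem:verif} gives $\Val^{\rho_0}\leq U=f_0$,
and therefore
\begin{equation}\label{eq:minhorizon}
\Val^\sigma\leq f_n+\eta.
\end{equation}
Thus $\dVal\leq f_\infty$ in turn-based games. In a WTG, both bounds hold for every
conforming play, and the plays conforming to this switching strategy have length
at most $n+\max D$.

We now remove the step counter from the switching strategy.

\begin{proposition}\label{prop:upper}
For all $n\in\mathbb N$ and $q\in(0,1)$, there is a memoryless strategy $\rho_1$
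such that $\rho=(1-q)\rho_1+q\rho_0$ is proper and satisfies
\[
\Val^\rho\leq f_n+qn(H+nW)
\]
at all vertices. Consequently, $\mValp\leq f_\infty$.
\end{proposition}
\begin{proof}
Define admissible functions by
\[
g_0=U,\qquad g_{k+1}=(1-q)\,\F g_k+q\,U.
\]
They are the finite-horizon values of a game that is interrupted with probability
$q$ at each step, in which case $\Min$ pays $U$. Since $g_1\leq g_0$ and $\F$ is
monotone, $g_{k+1}\leq g_k\leq U$ for all $k$.

Let $g=g_n$, and let $\rho_1$ be $q$-optimal in the one-step games for $Q_g$. Using
$g\leq U$ and \eqref{eq:U}, we get, for all $v\notin T$ and $b$,
\[
Q_g(v,\rho(v),b)\leq(1-q)\big(\F g(v)+q\big)+q\big(U(v)-1\big)
\leq g_{n+1}(v)\leq g(v).
\]
By Lemma~\ref{lem:verif}, $\rho$ is proper and $\Val^\rho\leq g_n$.

Let $c=H+nW$. We show $g_k\leq f_k+kqc$ by induction on $k\leq n$. The case $k=0$ is
an equality. For $k<n$ we have $U\leq f_{k+1}+c$, so
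\[
g_{k+1}\leq(1-q)(f_{k+1}+kqc)+q(f_{k+1}+c)\leq f_{k+1}+(k+1)qc.
\]
The last claim follows by letting $q\to0$, and then $n\to\infty$.
\end{proof}

All the values defined in Section~\ref{sec:prelim} are thus at most $f_\infty$.

\section{Bounding strategies with memory from below}\label{sec:lower}

We first treat proper strategies. For WTGs, the next argument is close in spirit to
the comparison of stochastic and deterministic strategies in \cite{MPR25}.

\begin{proposition}\label{prop:proper}
In every finite game and every WTG, $\mValp=\Valp=f_\infty$.
\end{proposition}
\begin{proof}
We know that $\Valp\leq\mValp\leq f_\infty$. Let $\sigma$ be proper. For every
$\tau$,
\[
\big|\E_v^{\sigma,\tau}(\TP)-\E_v^{\sigma,\tau}(S_n+U(v_n))\big|
\leq(W+H)\sum_{k\geq n}\mathbb P_v^{\sigma,\tau}(|\pi|>k).
\]
These probabilities decay exponentially in $k$, uniformly in $\tau$. The right-hand
side is thus at most some $\eps_n$ that is independent of $\tau$ and tends to $0$.
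By \eqref{eq:maxhorizon} with $k=n$, we get
$\Val^\sigma(v)\geq f_n(v)-\eta-\eps_n$. Let $\eta\to0$ and $n\to\infty$.
\end{proof}

In finite games, compactness lets us drop properness.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Fix $v\notin T$. Let $\beta_n$ be an optimal distribution of $\Max$ for $Q_{f_n}$ at
$v$, and let $\tau(v)$ be a limit point of $(\beta_n)$. In a turn-based game, all of
these can be taken Dirac. For all $a\in A(v)$ and $k\leq n$,
\[
Q_{f_k}(v,a,\beta_n)\geq Q_{f_n}(v,a,\beta_n)\geq f_{n+1}(v)\geq f_\infty(v).
\]
Passing to the limit in $n$ along a subsequence, and then in $k$, gives
$Q_{f_\infty}(v,a,\tau(v))\geq f_\infty(v)$, where $0\cdot(-\infty)=0$.

Let $\Max$ play $\tau$ from a vertex $v$ with $f_\infty(v)>-\infty$, against any
$\sigma$. By the last inequality, the play almost surely stays where $f_\infty$ is
finite, and $S_k+f_\infty(v_k)$ is a submartingale. If the expected length is
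finite, dominated convergence yields $\E_v^{\sigma,\tau}(\TP)\geq f_\infty(v)$. This
inequality is trivial if the expected length is infinite, or if
$f_\infty(v)=-\infty$. All values are therefore equal to $f_\infty$.

Finally, $V$ is finite, so $f_n\leq\max(f_\infty,-N)+\eps/2$ for some $n$. Apply
Proposition~\ref{prop:upper} with $qn(H+nW)\leq\eps/2$.
\end{proof}

\section{Characterisation of the tradeoff in timed games}\label{sec:timed}

In this section, $\G$ is a WTG. The previous proof breaks down because $\Max$ has
infinitely many moves, and a limit of moves may change region. We use convexity
to bring her choice down to a finite set. Moves along a common edge are combined by
taking convex combinations of their source valuations and of their delays. Both
$\omega(m)$ and $m^+$ are affine for this operation.

\begin{lemma}\label{lem:convex}
Let $\lambda\in(0,1)$.
\begin{enumerate}
\item[(a)] Let $v,v'$ be in the source region of an edge $e$. The moves along $e$
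from $(1-\lambda)v+\lambda v'$ are exactly the moves $(1-\lambda)m+\lambda m'$,
where $m$ and $m'$ are moves along $e$ from $v$ and $v'$.
\item[(b)] For each $v\notin T$, there is a finite list $\Gamma_\lambda(v)$ of moves
from $v$ with the following property: for every move $m$ from $v$, some move $m'$
from $v$ along the same edge satisfies
$(1-\lambda)m+\lambda m'\in\Gamma_\lambda(v)$. On each region, this list depends
affinely on $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\nu$ in a given region, the region of $\nu+t$ is determined by the position of
$t$ among the numbers $c-\nu(x)$. The order of these numbers and of $0$ is the same
throughout the region. Hence the delays along $e$ form a non-empty interval $J_e(v)$
whose endpoints are affine in $v$. Whether it is a singleton, and which endpoints it
contains, depend only on $e$. Thus
$J_e((1-\lambda)v+\lambda v')=(1-\lambda)J_e(v)+\lambda J_e(v')$, which is (a).

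For (b), fix an integer $k>1/\lambda$. For each edge $e$, put in the list the $k-1$
delays that cut $J=J_e(v)$ into $k$ equal parts, or the only delay if $J$ is a
singleton. In the first case, for $t\in J$, the set $(1-\lambda)t+\lambda J$ is a
subinterval of $J$ that is longer than one part. It thus contains a cut point.
\end{proof}

We say that $\Max$ \emph{enforces} $c$ from $v$ if she has a deterministic (Borel)
strategy under which every play from $v$ has payoff at least $c$. In this case, all
five values at $v$ are at least $c$.

\subsection{Vanishing tolls}

\begin{proposition}\label{prop:toll}
For all $\delta\in(0,1]$ and all $v$, $\Max$ enforces $f_\infty(v)$ from $v$ in
$\G[\delta]$.
\end{proposition}
\begin{proof}
For $s\in[0,1]$, define $f_n^s$ like $f_n$, from the same function $U$, but with the
weights $\omega+s$. By \eqref{eq:U}, this sequence is still non-increasing. Let
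$f^s_\infty$ be its limit.

Fix $0\leq s<s'\leq1$, and let $\lambda=(s'-s)/(2W)$. We claim that, for $v,v'$ in a
common region,
\begin{equation}\label{eq:toll}
f_n^{s'}\big((1-\lambda)v+\lambda v'\big)\geq f_n^s(v).
\end{equation}
This holds on $T$, and it holds for $n=0$ because $U$ is constant on regions. Assume
it for $n$. Let $m,m'$ be moves along a common edge, and let
$m''=(1-\lambda)m+\lambda m'$. Since $\omega(m'')\geq\omega(m)-2\lambda W$, we have
\begin{equation}\label{eq:tollmove}
\omega(m'')+s'+f_n^{s'}\big((m'')^+\big)\geq\omega(m)+s+f_n^s(m^+).
\end{equation}
By Lemma~\ref{lem:convex}(a), every move $m$ from $v$ is matched in this way with a
move $m''$ from $(1-\lambda)v+\lambda v'$, and conversely. Taking suprema or infima,
according to the owner of $v$, proves \eqref{eq:toll} for $n+1$.

If $v$ belongs to $\Max$, then \eqref{eq:tollmove} and Lemma~\ref{lem:convex}(b) give
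\[
f^s_{n+1}(v)\leq\max_{m\in\Gamma_\lambda(v)}
\big(\omega(m)+s'+f_n^{s'}(m^+)\big).
\]
The maximum is over a finite list, so it commutes with the limit in $n$. Some
$m\in\Gamma_\lambda(v)$ therefore satisfies
\begin{equation}\label{eq:tollstep}
f_\infty^s(v)\leq\omega(m)+s'+f_\infty^{s'}(m^+).
\end{equation}
If $v$ belongs to $\Min$, then every move from $v$ satisfies \eqref{eq:tollstep},
since $f^s_{n+1}(v)\leq\omega(m)+s+f^s_n(m^+)$ and $f_n^s\leq f_n^{s'}$.

Let $s_k=(1-2^{-k})\delta$. At step $k\geq0$, $\Max$ plays the first move of the list
that satisfies \eqref{eq:tollstep} for $(s,s')=(s_k,s_{k+1})$. This strategy is Borel.
Along a conforming play $\pi$ from $v$ to $T$, these inequalities chain to
$f_\infty(v)\leq S_{|\pi|}+\delta|\pi|$, which is the payoff of $\pi$ in $\G[\delta]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:timed}(i)]
Proposition~\ref{prop:toll} and the switching strategy of \eqref{eq:minhorizon} give
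\[
f_\infty\leq\dVal[\delta]\leq f_n+\delta(n+\max D)
\]
for all $\delta\in(0,1]$ and $n\geq1$. Hence
$\lim_{\delta\to0^+}\dVal[\delta]=f_\infty$, and we conclude by
Proposition~\ref{prop:proper}.
\end{proof}

So proper memoryless strategies achieve $\dVal(v)$ exactly when
$\delta\mapsto\dVal[\delta](v)$ is right-continuous at $0$. In particular, failure
is exceptional.

\begin{corollary}\label{cor:generic}
For every WTG and every configuration $v$, the five values of $\G[\delta]$ at $v$
are equal for all but countably many $\delta\in\mathbb R$.
\end{corollary}
\begin{proof}
Let $\varphi(\delta)=\dVal[\delta](v)$, and let $\psi(\delta)$ be $f_\infty(v)$
computed in $\G[\delta]$. All five values of $\G[\delta]$ at $v$ are at most
$\psi(\delta)$. By Proposition~\ref{prop:toll}, they are at least
$\psi(\delta-\eta)$ for every $\eta\in(0,1]$. They thus agree with
$\varphi(\delta)$ wherever $\psi$ is continuous. These bounds also show that
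$\psi\colon\mathbb R\to[-\infty,+\infty)$ is non-decreasing, so it has only
countably many discontinuities.
\end{proof}

\subsection{Games with one clock or with a gap}

To dispense with the toll, we need a version of \eqref{eq:toll} whose error does not
grow with $n$. Call a region \emph{sinking} if $f_n\to-\infty$ uniformly on it. Call
it \emph{stable} if there is $C\geq0$ such that, for all $n$, all $\lambda\in(0,1)$
and all $v,v'$ in the region,
\begin{equation}\label{eq:stable}
f_n\big((1-\lambda)v+\lambda v'\big)\geq f_n(v)-C\lambda.
\end{equation}

\begin{proposition}\label{prop:stable}
If every region is sinking or stable, then the five values are equal to $f_\infty$.
\end{proposition}
\begin{proof}
Take one constant $C$ for all stable regions. Let $v$ belong to $\Max$, with
$f_\infty(v)>-\infty$. For $n$ large, moves into sinking regions do not affect the
supremum $f_{n+1}(v)=\sup_mQ_{f_n}(m)$. For any other move $m$,
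Lemma~\ref{lem:convex}(b) and \eqref{eq:stable} give $m''\in\Gamma_\lambda(v)$ with
$Q_{f_n}(m'')\geq Q_{f_n}(m)-(2W+C)\lambda$. Letting $n\to\infty$, we find
$m\in\Gamma_\lambda(v)$ such that
\[
f_\infty(v)\leq\omega(m)+f_\infty(m^+)+(2W+C)\lambda.
\]
This inequality holds for every move if $v$ belongs to $\Min$, or if
$f_\infty(v)=-\infty$. Given $\eta\in(0,1)$, let $\Max$ play at step $k$ the first
such move of the list, with $(2W+C)\lambda=\eta2^{-k-1}$. She then enforces
$f_\infty(v)-\eta$ from every $v$. All five values are thus at least $f_\infty$, and
Section~\ref{sec:upper} gives the converse.
\end{proof}

For one clock, we use a Lipschitz bound of the kind found in the study of value
iteration in \cite{MPR25b}.

\begin{lemma}\label{lem:oneclock}
In a WTG with one clock, every region is stable.
\end{lemma}
\begin{proof}
Let $\Lambda$ bound the absolute weights of locations. We show by induction that
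$f_n$ is $\Lambda$-Lipschitz on each region. As regions have diameter at most $1$,
this gives \eqref{eq:stable} with $C=\Lambda$. The claim is clear for $n=0$, on $T$,
and on singleton regions.

Consider a region in which the clock value $x$ ranges over $(c,c+1)$. Index the moves
by pairs $(e,z)$, where $e$ is an outgoing edge and $z$ is a clock value in the
region that $e$ prescribes after the delay. From $x$, this pair denotes the move
along $e$ that waits until the clock equals $\max(x,z)$. All moves are obtained, and
the index set does not depend on $x$. For a fixed pair, $Q_{f_n}$ is affine in $x$
with slope in $[-\Lambda,\Lambda]$ for $x\leq z$, and is $\Lambda$-Lipschitz for
$x\geq z$ by induction. So $f_{n+1}$ is an infimum or a supremum of
$\Lambda$-Lipschitz functions.
\end{proof}

Suppose now that $\G$ has a gap $\kappa$. By a \emph{cycle} we mean a non-empty
closed path of the region graph, not necessarily simple. By
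Lemma~\ref{lem:convex}(a), the weights of the plays that follow a cycle form a
non-empty interval. Each cycle thus has one of two \emph{types}: it is
\emph{negative} if all these weights are at most $-\kappa$, and \emph{non-negative}
if they are all at least $0$.

Concatenating two cycles of the same type preserves the type. So does rotation.
Indeed, if $\gamma\gamma'$ were negative and $\gamma'\gamma$ non-negative, a play
following $(\gamma\gamma')^{k+1}=\gamma(\gamma'\gamma)^k\gamma'$ would have weight at
most $-(k+1)\kappa$ and at least $-W|\gamma\gamma'|$, which is absurd for large $k$.
It follows that inserting a cycle anywhere in a cycle of the same type preserves the
type.

\begin{lemma}\label{lem:dichotomy}
In a WTG with a gap, each region $r$ is sinking, or satisfies $f_n\geq-RW$ on $r$
for all $n$.
\end{lemma}
\begin{proof}
We use the first-cycle technique of Ehrenfeucht and Mycielski~\cite{EM79}. Consider
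the finite game on the region graph that starts in $r$ and stops at the target or at
the first repeated region. Player $\Min$ wins if a negative cycle is closed, and
$\Max$ wins otherwise. One of them has a winning strategy. This player uses it in
$\G$, from any configuration of $r$, by applying it to the current path of regions
with every cycle erased as soon as it is closed. All erased cycles then have the
winner's type. If the winner is $\Min$, the target is never reached.

At any time, the path of regions has the form $c_0e_1c_1\cdots e_jc_j$, where
$e_1\cdots e_j$ is the simple path left after erasing, so that $j<R$, and each $c_i$
is empty or a cycle of the winner's type. Indeed, suppose that a new edge $e$ closes
the simple cycle $e_{i+1}\cdots e_je$. By insertion,
$e_{i+1}c_{i+1}\cdots e_jc_je$ has the winner's type, and it is appended to $c_i$.

If $\Max$ wins, all conforming finite plays have weight at least $-RW$. Hence
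$f_n\geq\dVal\geq-RW$ on $r$.

If $\Min$ wins, all conforming finite plays have weight at most $RW$. On an infinite
conforming path, let $i$ be the least value that $j$ takes infinitely often.
Eventually $j\geq i$ always holds, and each return to $j=i$ appends a negative cycle
to $c_i$. So, for every $p$, the path has a prefix ending with $p$ consecutive
negative cycles. The region graph is finite, so by K\"onig's lemma such a prefix
occurs within a number $n$ of steps that only depends on $p$. Every conforming play
from $r$ thus has $S_k\leq RW-p\kappa$ for some $k\leq n$. Playing against the
horizon-$n$ strategy of $\Max$, and using \eqref{eq:maxhorizon} for this play, we get
$f_n\leq RW-p\kappa+H+\eta$ on $r$. Hence $r$ is sinking.
\end{proof}

\begin{lemma}\label{lem:gap}
In a WTG with a gap, every region that is not sinking is stable.
\end{lemma}
\begin{proof}
Let $v,v'$ be in such a region, and let $u=(1-\lambda)v+\lambda v'$. Fix $n\geq1$ (the
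case $n=0$ is trivial) and $\eta\in(0,1]$. We build three plays $(v_i)$, $(v'_i)$ and
$(u_i)$ from $v$, $v'$ and $u$. They follow the same edges, and each move of the third
is the combination of the other two with coefficients $1-\lambda$ and $\lambda$.
Step $i$ uses Lemma~\ref{lem:convex}(a) as follows.
\begin{itemize}
\item In a region of $\Max$, choose from $v_i$ an $(\eta/n)$-optimal move for
$Q_{f_{n-i-1}}$. Choose from $v'_i$ any move along the same edge, and combine the two.
\item In a region of $\Min$, choose from $u_i$ an $(\eta/n)$-optimal move for
$Q_{f_{n-i-1}}$, and split it into moves from $v_i$ and $v'_i$.
\end{itemize}
We stop at the first step $k$ where $k=n$ or the target is reached. Let $S_i$, $S'_i$
and $S''_i=(1-\lambda)S_i+\lambda S'_i$ be the accumulated weights. Whoever owns the
region, for $i<k$,
\begin{align}
S_{i+1}+f_{n-i-1}(v_{i+1})&\geq S_i+f_{n-i}(v_i)-\eta/n,\label{eq:first}\\
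S''_{i+1}+f_{n-i-1}(u_{i+1})&\leq S''_i+f_{n-i}(u_i)+\eta/n.\label{eq:third}
\end{align}
The point is to bound $S'_k$ from below, independently of $n$.

\emph{No factor of the first play is very negative.}
Choose $n_0$ such that $f_{n_0}<-RW-W-1$ on all sinking regions. Suppose that $v_i$ is
the first configuration of this play in a sinking region. Then $i\geq1$, and
Lemma~\ref{lem:dichotomy} and \eqref{eq:first} give $f_{n-i}(v_i)\geq-RW-W-1$. Thus
$n-i<n_0$. From that index on we can use the bound $f_h\geq-hW$, and before it we can
use Lemma~\ref{lem:dichotomy}. In all cases, $f_{n-i}(v_i)\geq-\max(R,n_0)W$ for every
$i\leq k$. Summing \eqref{eq:first} then yields
\[
S_j-S_i\geq-K\quad\text{for all }i\leq j\leq k,
\qquad\text{where }K=\max(R,n_0)W+H+1.
\]

\emph{The second play is not very negative.}
Call $i$ a record if $S'_i<S'_j$ for all $j<i$; in particular $0$ is a record. Suppose
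that $p+1$ records occur in the same region. They delimit $p$ consecutive cycles, on
each of which the second play has a negative weight. These cycles are of negative
type. The first play follows them too, so it has a factor of weight at most
$-p\kappa$, and $p\leq K/\kappa$. There are thus at most $R(K/\kappa+1)$ records. From
one record to the next, $S'$ drops by at most $W$. Therefore $S'_k\geq-K'$, where
$K'=RW(K/\kappa+1)$.

\emph{Conclusion.}
By the choice of $k$, the numbers $f_{n-k}(u_k)$ and $f_{n-k}(v_k)$ both equal
$U(v_k)\geq0$. Summing \eqref{eq:third}, and then \eqref{eq:first}, we obtain
\begin{align*}
f_n(u)&\geq S''_k+U(v_k)-\eta
\geq(1-\lambda)\big(S_k+U(v_k)\big)+\lambda S'_k-\eta\\
&\geq(1-\lambda)f_n(v)-\lambda K'-2\eta.
\end{align*}
Since $f_n(v)\leq H$ and $\eta$ is arbitrary, \eqref{eq:stable} holds with $C=H+K'$.
\end{proof}

Proposition~\ref{prop:stable} and Lemmas~\ref{lem:oneclock} and~\ref{lem:gap} prove
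Theorem~\ref{thm:timed}(ii).

\subsection{A game where randomisation does not replace memory}

\begin{proof}[Proof of Theorem~\ref{thm:timed}(iii)]
The clocks $x,y$ range over $[0,1]$. Location $\ell_1$ belongs to $\Min$, and
$\ell_0,\ell_2,\ell_3$ belong to $\Max$. Location $\ell_2$ has weight $-1$, and the
others have weight $0$. The transitions are the following.
\[
\begin{array}{l|c|c|r}
 &\text{guard}&\text{reset}&\text{weight}\\\hline
\ell_0\to\ell_1&x<1&y&0\\
\ell_1\to\text{target}&y=0&&0\\
\ell_1\to\ell_2&y=0&&0\\
\ell_2\to\text{target}&y=0&&-1\\
\ell_2\to\ell_0&y=0&&-1\\
\ell_2\to\ell_3&x=1&x&0\\
\ell_3\to\ell_1&y=1&y&0
\end{array}
\]
Start from $v=(\ell_0,0,0)$. Player $\Min$ only plays in configurations
$(\ell_1,z,0)$ with $0\leq z<1$, where he either stops or continues. If he continues,
$\Max$ has three options. She can end the play, with weight $-1$. She can
\emph{jump} through $\ell_0$ to any $(\ell_1,z',0)$ with $z\leq z'<1$, with weight
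$-1$. Or she can \emph{loop} through $\ell_3$: she waits $1-z$ in $\ell_2$ and $z$ in
$\ell_3$, and returns to $(\ell_1,z,0)$ with weight $-(1-z)$.

Let $\Min$ continue until the accumulated weight is at most $-1$, and then stop. This
threshold is reached as soon as $\Max$ ends the play or jumps, and otherwise after
$\lceil1/(1-z)\rceil$ loops. Conversely, $\Max$ secures $-1$ by ending the play at
her first opportunity. Hence $\dVal(v)=-1$.

Now let $\rho$ be memoryless, and let $q(z)$ be its probability of stopping in
$(\ell_1,z,0)$. Suppose first that $\liminf_{z\to1}q(z)=0$. There are
$0<z_1<z_2<\cdots<1$ with $\sum_iq(z_i)\leq1/2$. By jumping along this sequence,
$\Max$ avoids the target with probability at least $1/2$, so
$\Val^\rho(v)=+\infty$. Otherwise, $q(z)\geq c$ for some $c>0$ and all $z$ close to
$1$. By choosing such a $z$ and always looping, $\Max$ obtains the expected payoff
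\[
-(1-z)\frac{1-q(z)}{q(z)}\geq-\frac{1-z}{c},
\]
which tends to $0$ as $z\to1$. In both cases $\Val^\rho(v)\geq0$. Stopping at once
yields $0$, so $\mVal(v)=0$.
\end{proof}

This proof uses only deterministic memoryless strategies of $\Max$, and it applies to
every memoryless strategy of $\Min$ that terminates almost surely. If the transition
from $\ell_2$ to the target is deleted, it gives $\dVal(v)=-\infty$ and $\mVal(v)=0$.

\section{Optimality of the probabilities}\label{sec:patience}

We return to SPGs, and now write $n=|V|$. We use the following result of
\cite{BGHM17}, in the form recalled in \cite[Section~3]{MPR20}. Player $\Min$ has a
deterministic memoryless strategy $\sigma_1$ such that every cycle conforming to
$\sigma_1$ has a negative weight, and every conforming play from a vertex $v$ to $T$
has weight at most $\dVal(v)$. Let $\rho_0$ be an attractor strategy. As in
\cite{MPR20}, we mix the two strategies, but we analyse the mixture with a potential
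instead of counting plays.

\begin{proof}[Proof of Theorem~\ref{thm:patience}(i)]
Let $q=1/(3n^2W/\eps+nN)$ and $\rho=(1-q)\sigma_1+q\rho_0$. The patience of $\rho$ is
at most $1/q$. For $0<\delta\leq1/n$ and $M\geq0$, define
\[
g(v)=\sup_\pi\big(\omega(\pi)+\delta|\pi|
-M\cdot\mathbf 1_{\pi\text{ does not end in }T}\big),
\]
where $\pi$ ranges over the finite, possibly empty, paths from $v$ that conform to
$\sigma_1$, and $\omega(\pi)$ is the weight of $\pi$. A conforming simple cycle has
weight at most $-1$ and length at most $n$, so erasing it does not decrease this
expression. The supremum is thus attained on a simple path. Hence $g$ is null on $T$,
and
\begin{equation}\label{eq:gbounds}
-M\leq g\leq(n-1)(W+\delta),\qquad
g\leq\max\big(\dVal,(n-1)W-M\big)+n\delta.
\end{equation}

Consider the change $\omega(v,v')+g(v')-g(v)$ along an edge $(v,v')$. It is at most
$-\delta$ for an edge of $\Max$ or of $\sigma_1$, since such an edge can be prepended to
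any conforming path. For every edge, it is at most $M+nW+(n-1)\delta$ by
\eqref{eq:gbounds}. At a vertex of $\Min$, its expectation under $\rho$ is therefore at
most $-\delta+q(M+nW+n\delta)$. By Lemma~\ref{lem:verif}, $\Val^\rho\leq g$ as soon as
\begin{equation}\label{eq:q}
q\,(M+nW+n\delta)\leq\delta.
\end{equation}

Suppose that $\dVal(v)$ is finite. Some path from $v$ conforming to $\sigma_1$ reaches
$T$, since otherwise $\Min$ would get arbitrarily low payoffs by switching to $\rho_0$
late enough. Taking this path simple shows that $\dVal(v)\geq-(n-1)W$. Choose
$\delta=\eps/n$ and $M=2(n-1)W$. Then $M+nW+n\delta\leq3nW$, so \eqref{eq:q} holds, and
\eqref{eq:gbounds} gives $g(v)\leq\dVal(v)+\eps$.

Suppose that $\dVal(v)=-\infty$. Choose $\delta=1/n$ and $M=N+(n-1)W+1$. Then
$M+nW+n\delta\leq N+3nW$, so \eqref{eq:q} holds, and \eqref{eq:gbounds} gives
$g(v)\leq-N$.
\end{proof}

For the lower bound, we force $\Min$ to risk a cost of order $nW$ at linearly many
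successive vertices.

\begin{proof}[Proof of Theorem~\ref{thm:patience}(ii)]
Let $k=\lfloor n/3\rfloor\geq\max(2,n/4)$ and $K=(n-2k)W\geq nW/3$. The first game has
vertices $u_1,\dots,u_k$ of $\Min$, vertices $u'_1,\dots,u'_k$ of $\Max$, a target, and
a chain of $n-2k-1$ further vertices leading to the target. From $u_i$, $\Min$ goes to
$u'_i$ with weight $0$, or \emph{exits} to the start of the chain. The exit edges and
the edges of the chain have weight $W$, so exiting costs $K$ in total. From $u'_i$,
$\Max$ goes back to $u_i$ with weight $-1$, or forward with weight $0$. Going forward
leads to $u_{i+1}$ if $i<k$, and to the target if $i=k$. There is also an edge of
weight $-1$ from $u'_k$ to $u_1$.

We have $\dVal(u_1)=0$. Indeed, $\Min$ can wait for the weight to reach $-K$ before he
exits, and $\Max$ can always go forward.

Let a memoryless strategy $\rho$ exit from $u_i$ with probability $q_i$. Let
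$q=\min_iq_i$ and $p=1-\prod_i(1-q_i)$. If $\Max$ always goes forward, the expected
payoff is $pK$. If she goes forward except that she returns from $u'_k$ to $u_1$, it is
$K-(1-p)/p$, or $+\infty$ if $p=0$. Suppose that $p<1$ and $\Val^\rho(u_1)<+\infty$.
Every $u_i$ can then be reached with positive probability, so $q_i>0$, as otherwise
$\Max$ would go back to $u_i$ for ever. The patience is thus at least $1/q$. Since
$1/(1-p)\geq(1-q)^{-k}\geq1+kq$, we have
\begin{equation}\label{eq:patience}
\frac1q\geq k\,\frac{1-p}{p}.
\end{equation}

Assume that $\Val^\rho(u_1)\leq\eps$, where $\eps\leq nW/6\leq K/2$. The first strategy
of $\Max$ gives $p\leq\eps/K\leq1/2$, hence $(1-p)/p\geq K/(2\eps)$. The second gives
$(1-p)/p\geq K-\eps\geq K/2$. By \eqref{eq:patience}, the patience is at least
$kK/(2\min(\eps,1))\geq n^2W/(24\min(\eps,1))$.

For the second game, delete the edge from $u'_k$ to the target, so that
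$\dVal(u_1)=-\infty$. If $\Val^\rho(u_1)\leq-N$, the second strategy of $\Max$ gives
$(1-p)/p\geq K+N$. In particular $p<1$, and by \eqref{eq:patience} the patience is at
least $k(K+N)\geq n^2W/12+nN/4$.
\end{proof}

\section{Discussion}

A single construction, Proposition~\ref{prop:upper}, turns every guarantee that $\Min$
can obtain in bounded time into a guarantee without memory, up to an arbitrarily small
error. In finite games, this captures the value. In timed games, it can fall short, but
only when there are at least two clocks and plays along region cycles have negative
weights arbitrarily close to zero.

For WTGs outside the classes of Theorem~\ref{thm:timed}(ii), our exact formula concerns
proper strategies. We do not determine the value of memoryless strategies that are not
proper at the exceptional tolls of Corollary~\ref{cor:generic}. We also leave open
whether randomisation together with finite memory achieves the deterministic value in
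every WTG.

\end{document}
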